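\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{url}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}{Conjecture}
\newtheorem{definition}{Definition}[section]
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Ma's equation and McFarland's conjecture]
{Bounding the solutions of Ma's equation, \\ with an application to \\ McFarland's conjecture on difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study McFarland's conjecture that, up to complementation, a nontrivial abelian difference set with multiplier $-1$ has Hadamard parameters or parameters $(4000,775,150)$.
We prove that for each odd prime $p$ there are only finitely many counterexamples in groups of order divisible by $p$.
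Further, the $abc$ inequality with exponent $10/9$ implies that there are only finitely many counterexamples altogether, with a bound which is explicit in the constant of that inequality.
Both results come from Ma's equation
\[
x^2=2^{2b+2}p^{2t}-2^{b+2}p^{t+r}+1.
\]
We also show unconditionally that this equation has no solution with $r<2t$, and that McFarland's conjecture holds for every group having a Sylow subgroup of order $p,p^2,\dots,p^5$ for some odd prime $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The subject of this paper is a classification problem in design theory which is governed by an exponential Diophantine equation.

A $k$-subset $D$ of an abelian group $G$ of order $v$ is a $(v,k,\lambda)$ \emph{difference set} if each nonzero element of $G$ equals $d-d'$ for exactly $\lambda$ pairs $(d,d')\in D^2$.
Put $n=k-\lambda$.
The set is \emph{nontrivial} if $2\le k\le v-2$, and \emph{Hadamard} if $v=4n$.
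It has \emph{multiplier} $-1$ if $-D$ is a translate of $D$.
Infinitely many Hadamard difference sets have this multiplier.
In 1973 McFarland \cite{Mc1} found an example which is not Hadamard, and the following conjecture says that its parameters are the only ones of this kind (cf.~\cite{McMa,Ma}).

\begin{conj}[McFarland]\label{conj-Mc}
Let $D$ be a nontrivial abelian difference set with multiplier $-1$ and $k\le v/2$.
Then $v=4n$ or $(v,k,\lambda)=(4000,775,150)$.
\end{conj}

Restrictions on such sets were found by Johnsen \cite{Jo}, McFarland \cite{Mc2}, and McFarland and Ma \cite{McMa}.
Ma \cite{Ma} then deduced Conjecture \ref{conj-Mc} from two conjectural statements about squares.
Le and Xiang \cite{LX} proved the first of them.

\begin{prop}[Le and Xiang]\label{prop-LX}
Let $p$ be an odd prime, and let $a\ge0$ and $t,r\ge1$ be integers.
Then $2^{2a+2}p^{2t}-2^{2a+2}p^{t+r}+1$ is a square only if $t=r$.
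\end{prop}

The second concerns the equation
\begin{equation}\label{eq-Ma}
x^2=2^{2b+2}p^{2t}-2^{b+2}p^{t+r}+1
\end{equation}
in positive integers $x,b,t,r$ and an odd prime $p$.

\begin{conj}[Ma]\label{conj-Ma}
The only solution to \eqref{eq-Ma} is $(x,b,t,r,p)=(49,3,1,2,5)$.
\end{conj}

Equations connected with these conjectures were treated by Cao and Grytczuk \cite{CG} and by Luo, Togb\'e and Yuan \cite{LTY}.
As far as we know, both conjectures remain open, and no finiteness theorem for Conjecture \ref{conj-Mc} has been published.

We call a nontrivial abelian difference set \emph{exceptional} if it has multiplier $-1$ and is not Hadamard.
For such a set $v$ has an odd prime factor, by a theorem of Mann \cite{Man}.
Our first result is unconditional.

\begin{thm}\label{th-fixed}
For each odd prime $p$ there are, up to isomorphism, only finitely many exceptional difference sets with $p\mid v$.
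\end{thm}

To let $p$ vary we need one case of the $abc$ conjecture: there is a constant $K\ge1$ such that
\begin{equation}\label{eq-abc}
\max\{|A|,|B|,|A+B|\}\le K\,\rad\bigl(AB(A+B)\bigr)^{10/9}
\end{equation}
for all coprime integers $A,B$ with $AB(A+B)\ne0$.

\begin{thm}\label{th-abc}
Assume \eqref{eq-abc}.
If $G$ contains an exceptional difference set, then every Sylow subgroup of $G$ has order at most $(2K)^{65}$.
In particular, Conjecture \ref{conj-Mc} holds with at most finitely many exceptions.
\end{thm}

The $abc$ conjecture follows from Vojta's conjecture \cite{Vo}.
Proofs of the latter were announced in December 2026 by OpenAI \cite{OA} and, in an effective form, by Alp\"oge \cite{Al}.
If they are correct, the conclusion of Theorem \ref{th-abc} is unconditional.
We have not checked them, and so we keep \eqref{eq-abc} as a hypothesis.

The remaining two theorems are unconditional and leave no undetermined exceptions.

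\begin{thm}\label{th-Ma}
Equation \eqref{eq-Ma} has no solution with $r<2t$.
\end{thm}

The known solution has $r=2t$, so this range cannot be enlarged to $r\le 2t$.

\begin{thm}\label{th-sylow}
Let $D$ be an exceptional difference set with $(v,n)\ne(4000,625)$.
Then every odd prime factor $p$ of $v$ satisfies
\[
6\le\nu_p(v)\le\tfrac34\,\nu_p(n),
\]
where $\nu_p$ is the $p$-adic valuation.
\end{thm}

We do not prove either conjecture in full.
An obstacle to doing so is described in the last section.

\section{Outline of the paper}

Section \ref{sec-not} fixes notation.
In Section \ref{sec-prep} we attach a solution of \eqref{eq-Ma} to each exceptional set and each odd prime factor of $v$.
This reduction is in substance due to the authors cited above.
We give proofs because we need to know what the unknowns count.
In Section \ref{sec-Ma} a congruence for one cofactor in the equation gives a second three-term relation, and Theorem \ref{th-Ma} follows by descent.
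Section \ref{sec-sylow} uses the group to treat the case $t=1$, where the equation alone is too weak for our purpose, and proves Theorem \ref{th-sylow}.
Ridout's theorem is quoted in Section \ref{sec-tool}.
In Section \ref{sec-main} one three-term relation bounds $r$ in terms of $t$, and the other bounds $t$ in terms of $r$.
Together they give Theorems \ref{th-fixed} and \ref{th-abc}.
Section \ref{sec-open} poses a problem.

\section{Notation}\label{sec-not}

Groups are finite, abelian and written additively.
We write $G_p$ for the Sylow $p$-subgroup of $G$.
For a character $\chi$ and a subset $X$ we put $\chi(X)=\sum_{x\in X}\chi(x)$, and $1_X$ is the indicator function of $X$.
A character of a direct summand is extended trivially to the other summand.

A subset $D$ is a difference set with $k-\lambda=n$ exactly when $|\chi(D)|^2=n$ for all $\chi\ne1$.
In that case
\begin{equation}\label{eq-par}
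k(v-k)=n(v-1),\qquad \lambda v=k^2-n .
\end{equation}

\begin{definition}\rm
Let $m$ be a positive integer.
A subset $D$ of $G$ is an \emph{$m$-set} if $\chi(D)=\pm m$ for every $\chi\ne1$.
\end{definition}

The complement of an $m$-set is an $m$-set.
The character values of an $m$-set are rational, so Galois conjugation gives
\begin{equation}\label{eq-galois}
aD=D\quad\text{for every integer $a$ prime to $|G|$.}
\end{equation}

\begin{definition}\rm
For an odd prime $p$ and a nonzero integer $A$, we let $\langle A\rangle_p$ be the largest divisor of $|A|$ which is prime to $2p$.
\end{definition}

\section{Preparations for the proofs}\label{sec-prep}

Let $D\subset G$ be a nontrivial difference set with multiplier $-1$.
An automorphism of a symmetric design fixes as many blocks as points.
Hence negation fixes a translate of $D$, and we may assume that $-D=D$.

\begin{lem}[cf.~\cite{Jo,McMa}]\label{lem-basic}
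The order $v$ is even, and $D$ is an $m$-set for some $m$.
Every odd prime factor of $v$ divides $m$.
\end{lem}

\begin{proof}
The map $(d,d')\mapsto(-d',-d)$ is an involution on the representations $g=d-d'$ of a nonzero $g$.
Its fixed points correspond to the $d\in D$ with $2d=g$.
If $v$ were odd, the parity of $\lambda$ would decide whether $g/2\in D$ for every $g\ne0$, and $D$ would be trivial.
So $v$ is even.
A character of order $2$ now shows that $n=m^2$ for a positive integer $m$.
All the numbers $\chi(D)$ are real, so $D$ is an $m$-set.

Suppose that an odd prime $p$ divides $v$ but not $m$, and write $G=H\oplus G_p$.
For characters $\chi$ of $H$ and $\psi$ of $G_p$ we have $(\chi\psi)(D)\equiv\chi(D)\pmod p$.
Since $m\not\equiv-m \pmod p$, this gives $(\chi\psi)(D)=\chi(D)$ whenever $\chi\ne1$.
It also gives $\psi(D)=\epsilon m$ for all $\psi\ne1$, with a fixed sign $\epsilon$.
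By Fourier inversion, $v\,1_D(x)=k-\epsilon m$ for every $x\notin H$.
Thus $D$ or its complement lies in $H$.
That set has $\lambda=0$ and is trivial, a contradiction.
\end{proof}

The next lemma is a form of the sub-difference set theorems of McFarland \cite{Mc2} and Ma \cite{Ma}.

\begin{lem}\label{lem-sub}
Let $E$ be an $m$-set in $H\oplus H'$, where $|H|>1$ and $|H'|$ is odd and prime to $|H|$.
Write $m=m_1m'$, where $m'$ is the largest divisor of $m$ composed of primes dividing $|H'|$.
Then $E\cap H$ is an $m_1$-set in $H$.
Further, the numbers $c(g)=|E\cap(g+H')|$ satisfy
\begin{equation}\label{eq-sub}
|c(g)-c(g')|=m'\,|1_E(g)-1_E(g')|\qquad(g,g'\in H).
\end{equation}
\end{lem}

\begin{proof}
Put $h=|H|$, and let $\chi\ne1$ be a character of $H$.
Summing over the characters $\psi$ of $H'$, we see that
$|H'|\,\chi(E\cap H)=\sum_\psi(\chi\psi)(E)$
is an odd multiple of $m$.
Hence $\chi(E\cap H)$ is a nonzero integer divisible by $m_1$.

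Next, $h\,(c(g)-c(g'))=\sum_{\chi\ne1}\chi(E)(\bar\chi(g)-\bar\chi(g'))$ is divisible by $m$.
So $m'$ divides $c(g)-c(g')$.
By \eqref{eq-galois}, $E$ is invariant under $(g,x)\mapsto(g,-x)$, so that $c(g)\equiv1_E(g)\pmod2$.
Therefore the left side of \eqref{eq-sub} is at least the right side.
By Parseval's identity,
\begin{align*}
2(h-1)m^2&=\sum_{g,g'}\bigl(c(g)-c(g')\bigr)^2
\ge m'^2\sum_{g,g'}\bigl(1_E(g)-1_E(g')\bigr)^2\\
&=2m'^2\sum_{\chi\ne1}\chi(E\cap H)^2\ge2(h-1)m^2 .
\end{align*}
Equality holds throughout, and this gives both assertions.
\end{proof}

Put $Q=|G_2|$, and let $m_0$ be obtained from $m$ by removing all powers of odd primes dividing $v$.
By Lemma \ref{lem-sub}, $D\cap G_2$ is an $m_0$-set in $G_2$.

\begin{lem}[Mann \cite{Man}]\label{lem-Mann}
We have $m_0=1$ or $Q=4m_0^2$.
\end{lem}

\begin{proof}
Let $(Q,k_0,\lambda_0)$ be the parameters of $D\cap G_2$ or of its complement, chosen so that $k_0\le Q/2$.
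If $\lambda_0=0$, then $m_0=1$.
Otherwise $0<m_0<k_0$.
By \eqref{eq-par}, the numbers $k_0$ and $m_0$ have the same $2$-adic valuation $j$, and
\[
\lambda_0Q=(k_0-m_0)(k_0+m_0).
\]
Here $2^j$ divides $\lambda_0=k_0-m_0^2$.
One factor on the right has valuation $j+1$, so the other is divisible by $Q/2$.
By size, $k_0+m_0=Q/2$.
Then \eqref{eq-par} reads $Q^2/4-m_0^2=m_0^2(Q-1)$, that is, $Q=4m_0^2$.
\end{proof}

For an odd prime factor $p$ of $v$, define $r$ and $t$ by
\[
r=\nu_p(m),\qquad |G_p|=p^{r+t},
\]
and put $E=D\cap(G_2\oplus G_p)$.
By Lemmas \ref{lem-basic} and \ref{lem-sub}, we have $r\ge1$, and $E$ is an $m_0p^r$-set in $G_2\oplus G_p$.

\begin{lem}\label{lem-Had}
If $Q=4m_0^2$, then $D$ is Hadamard.
\end{lem}

\begin{proof}
Applying \eqref{eq-par} to $E$ gives
\[
\bigl(Qp^{r+t}-2|E|\bigr)^2=Qp^{2r}\,\bigl(Qp^{2t}-Qp^{t+r}+1\bigr).
\]
Since $r+t\ge1$, the right side is negative if $t<r$.
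Hence $t\ge r\ge1$, and Proposition \ref{prop-LX} gives $t=r$.
This holds for every odd prime factor of $v$, so $v=4m^2$.
\end{proof}

From now on $D$ is exceptional.
Then $m_0=1$ and $Q\ne4$.
In particular $v$ has an odd prime factor, since otherwise $n=1$.
Fix such a factor $p$.

\begin{lem}\label{lem-blocks}
We have $t\ge1$ and $Q\ge8$, and there are positive integers $\alpha,\beta$ with
\begin{equation}\label{eq-ab}
\alpha+\beta=p^t,\qquad Q\alpha\beta=p^{r+t}+\beta-\alpha .
\end{equation}
Moreover, $G_p$ has subsets of sizes $\alpha p^r$ and $(\alpha-1)p^r$ whose nontrivial character values all lie in $\{0,\pm p^r\}$.
\end{lem}

\begin{proof}
For $g\in G_2$ put $E_g=\{x\in G_p: g+x\in E\}$.
By \eqref{eq-par}, the $1$-set $E\cap G_2$ is a single point $g_0$ or the complement of such a point.
By \eqref{eq-sub}, the sets $E_g$ with $g\ne g_0$ have a common size, which differs from $|E_{g_0}|$ by $p^r$.
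Replacing $E$ by its complement if necessary, we may assume that $|E_{g_0}|$ is the smaller size.

Let $\psi\ne1$ be a character of $G_p$.
By \eqref{eq-galois}, each $\psi(E_g)$ is an integer.
Fourier inversion and Parseval's identity on $G_2$ give
\[
Q\,\psi(E_g)=\sum_\chi\bar\chi(g)\,(\chi\psi)(E),\qquad \sum_g\psi(E_g)^2=p^{2r}.
\]
The first identity shows that $p^r\mid\psi(E_g)$.
By the second, $\psi(E_g)=\pm p^r$ for exactly one $g$, and $\psi(E_g)=0$ for all the others.
Since $|\psi(E_g)|<|G_p|$, we get $t\ge1$.
Inversion at $0\in G_p$ shows that $|E_g|=c_gp^r$ with integers $c_g$.
Let $\alpha$ be the common value of $c_g$ for $g\ne g_0$, and put $\beta=p^t-\alpha$.
Then $c_{g_0}=\alpha-1$, so $\alpha\ge1$.

By Parseval's identity on $G_p$, exactly $c_g(p^t-c_g)$ characters $\psi\ne1$ have $\psi(E_g)\ne0$.
Summing over $g$, we find that
\[
(Q-1)\alpha\beta+(\alpha-1)(\beta+1)=p^{r+t}-1 .
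\]
This is \eqref{eq-ab}, and it excludes $\beta=0$.

If $p\mid\alpha$, then $Q\alpha\beta$ has $p$-adic valuation $2\nu_p(\alpha)$, whereas $p^{r+t}+p^t-2\alpha$ has valuation $\nu_p(\alpha)$.
So $p\nmid\alpha$, and $\gcd(\alpha,\beta)=1$.
Now $Q\alpha\beta=\beta(p^r+1)+\alpha(p^r-1)$ shows that
\[
Q=\frac{p^r+1}{\alpha}+\frac{p^r-1}{\beta}
\]
is a sum of two positive integers.
If $Q=2$, then $\alpha+\beta=2p^r$, which is impossible.
As $Q\ne4$, we have $Q\ge8$.
\end{proof}

With $L=Q/4$ and $u=\beta-\alpha$, the relations \eqref{eq-ab} give a solution of
\begin{equation}\label{eq-E}
L\,(P^2-u^2)=p^{r+t}+u,\qquad P=p^t,\quad L=2^b,\quad |u|<P,
\end{equation}
where $b,t,r\ge1$.
This is Ma's equation.
Indeed, the equality in \eqref{eq-E} says that
\[
(2Lu+1)^2=4L^2P^2-4Lp^{r+t}+1 .
\]
Conversely, a solution of \eqref{eq-Ma} has $x^2\equiv1\pmod{4L}$ and $x<2LP-1$.
So one of $\pm x$ equals $2Lu+1$ with $|u|<P$.

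\section{Proof of Theorem \ref{th-Ma}}\label{sec-Ma}

In this section we consider an arbitrary solution of \eqref{eq-E}.

\begin{lem}\label{lem-key}
We have $\gcd(u,2p)=1$ and $r>t$, and there is an integer $z$ such that
\begin{equation}\label{eq-key}
Lu+1=P^2z,\qquad uz=L-p^{r-t}>0 .
\end{equation}
Further, $2L\le p^r$ and $p^{r+t}<L^3$.
\end{lem}

\begin{proof}
Since $L$ is even, $u$ is odd.
We have $\nu_p(u)<t$, so the two sides of \eqref{eq-E} have $p$-adic valuations $2\nu_p(u)$ and $\nu_p(u)$.
Hence $p\nmid u$.
As $|u|\le P-2$, we have $P^2-u^2\ge4(P-1)$, and therefore
\[
L\le\frac{(p^r+1)P}{4(P-1)}\le\frac38\,(p^r+1)\le\frac{p^r}{2}.
\]

Now write \eqref{eq-E} in the form
\[
u\,(Lu+1)=P\,(LP-p^r).
\]
Put $\mu=\min\{r,t\}$.
The cofactor $Lu+1$ is nonzero and divisible by $Pp^{\mu}$.
Thus $L(P-2)\ge Pp^\mu-1$, which gives $L>p^\mu$.
Comparing the two bounds for $L$, we find that $\mu<r$.
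So $r>t$, $L>P$, and $Lu+1=P^2z$ with an integer $z$ of the same sign as $u$.
Dividing the last display by $P^2$ gives \eqref{eq-key}.
Finally, $p^{r+t}=P^2p^{r-t}<L^3$.
\end{proof}

The following is a variant of a lemma of Davenport (cf.~\cite{ACH}).

\begin{lem}\label{lem-Dav}
Let $M$ be a positive integer, and let $X,Y$ be odd integers.
Then $|X^2-(4M^2+1)Y^2|\ge4M$.
\end{lem}

\begin{proof}
Put $\Delta=4M^2+1$.
Among the pairs of positive odd integers with a given value of $|X^2-\Delta Y^2|$, take one with $Y$ minimal.
Multiplying $X+Y\sqrt\Delta$ by the unit $2M-\sqrt\Delta$ gives another such pair, namely $(|2MX-\Delta Y|,\,|X-2MY|)$.
Hence $|X-2MY|\ge Y$.
If $X\ge(2M+1)Y$, then $X^2-\Delta Y^2\ge4MY^2$.
If $X\le(2M-1)Y$, then $X^2-\Delta Y^2\le-4MY^2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th-Ma}$]
Suppose that $r<2t$.
Put
\[
Y=p^{r-t},\qquad X=2L-Y,\qquad M=|z|\,p^{2t-r}.
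\]
By \eqref{eq-key}, $X^2-Y^2=4Luz=4z(P^2z-1)$.
Since $MY=|z|P$, this means that
\[
X^2-(4M^2+1)Y^2=-4z .
\]
Both $X$ and $Y$ are odd, and $|z|<M$.
This contradicts Lemma \ref{lem-Dav}.
\end{proof}

\section{Proof of Theorem \ref{th-sylow}}\label{sec-sylow}

We first determine the sizes which the subsets in Lemma \ref{lem-blocks} can have when $t=1$.

\begin{lem}\label{lem-flat}
Let $p$ be an odd prime and $\Gamma$ a group of order $p^{r+1}$.
Let $X\subset\Gamma$ have size $cp^r$, with $c$ an integer, and suppose that $\psi(X)\in\{0,\pm p^r\}$ for all $\psi\ne1$.
Then $c\in\{0,1,p-1,p\}$.
\end{lem}

\begin{proof}
By Parseval's identity, exactly $c(p-c)$ characters $\psi\ne1$ have $\psi(X)\ne0$.
The value $\psi(X)$ is rational, so it is constant on Galois orbits of characters.
Since $c(p-c)<p(p-1)$, all these characters have order $p$, and they form $j=c(p-c)/(p-1)<p$ orbits.
Let $H_1,\dots,H_j$ be the corresponding kernels, which are distinct subgroups of index $p$.
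Fourier inversion gives
\[
1_X=\gamma+\sum_{i=1}^j\epsilon_i\,1_{H_i}
\]
with a constant $\gamma$ and signs $\epsilon_i$.

A $p$-group is not a union of fewer than $p$ proper subgroups.
So some element of $\Gamma$ lies in no $H_i$, and $\gamma\in\{0,1\}$.
For the same reason, each $H_i$ has an element which lies in no other kernel.
Hence $\gamma+\epsilon_i\in\{0,1\}$, and all the $\epsilon_i$ equal $1-2\gamma$.
Evaluating at $0$ now gives $j\le1$, that is, $c(p-c)\le p-1$.
\end{proof}

\begin{lem}\label{lem-t1}
Let $D$ be exceptional, and let $p$ be an odd prime factor of $v$ with $t=1$.
Then $r\ge6$ or $(v,n)=(4000,625)$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem-blocks} and \ref{lem-flat}, both $\alpha$ and $\alpha-1$ lie in $\{0,1,p-1,p\}$, and $1\le\alpha\le p-1$.
So $\alpha=1$ or $(p,\alpha)=(3,2)$.
In the second case \eqref{eq-ab} gives $3^{r+1}-1=2Q\equiv0\pmod{16}$.
Then $4\mid r+1$, so that $5\mid Q$, which is false.
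Thus $\alpha=1$, and \eqref{eq-ab} becomes
\begin{equation}\label{eq-Goo}
Q-2=p+p^2+\dots+p^r .
\end{equation}
The left side is $2$ modulo $4$.
The right side is odd if $r$ is odd, and is divisible by $4$ if $4\mid r$.
Hence $r=2$ or $r\ge6$.

Let $r=2$.
Then $(2p+1)^2+7=4Q$.
By Nagell's theorem \cite{Na}, the only positive $y$ for which $y^2+7$ is a power of $2$ are $1,3,5,11$ and $181$.
So $p=5$ and $Q=32$.

It remains to show that $v$ has no other odd prime factor.
Every odd prime factor gives a solution of \eqref{eq-key} with $L=8$.
For such a solution $uz\in\{1,3,5\}$, so $u\in\{\pm1,\pm3,\pm5\}$.
The condition $P^2\mid8u+1$ leaves $(u,z,P)=(1,1,3)$ and $(3,1,5)$.
The first of these would make $8-uz=7$ a power of $3$.
Thus the prime is $5$, and we have $v=2^5\cdot5^3$ and $n=5^4$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th-sylow}$]
We have $\nu_p(v)=r+t$ and $\nu_p(n)=2r$.
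Theorem \ref{th-Ma} gives $r\ge2t$.
This yields the upper bound, and also the lower bound when $t\ge2$.
When $t=1$, the lower bound follows from Lemma \ref{lem-t1}.
\end{proof}

\section{A tool: Ridout's theorem}\label{sec-tool}

The following is the $p$-adic form of Roth's theorem, due to Ridout \cite{Ri1,Ri2} (cf.~\cite[Theorem 6.2.3]{BG}), for approximation to $0,-1,\infty$ at the places $2,p,\infty$.

\begin{prop}\label{prop-Ridout}
For each odd prime $p$ there is a constant $K_p\ge1$ such that
\[
\max\{|A|,|B|,|A+B|\}\le K_p\,\langle AB(A+B)\rangle_p^{\,10/9}
\]
for all coprime integers $A,B$ with $AB(A+B)\ne0$.
\end{prop}

Ridout's proof does not give a value for $K_p$.

\section{Proofs of Theorems \ref{th-fixed} and \ref{th-abc}}\label{sec-main}

The two theorems rest on the same estimate.

\begin{lem}\label{lem-bound}
Let $p$ be an odd prime, and let $\kappa\ge1$ be such that
\begin{equation}\label{eq-hyp}
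\max\{|A|,|B|,|A+B|\}\le\kappa\,\bigl(2p\,\langle AB(A+B)\rangle_p\bigr)^{10/9}
\end{equation}
for all coprime integers $A,B$ with $AB(A+B)\ne0$.
Then every solution of \eqref{eq-E} with $t\ge2$ or $r\ge4$ satisfies $p^{r+t}\le(2\kappa)^{65}$.
\end{lem}

\begin{proof}
Put $W=p^{r+t}$.
First take $(A,B)=(W,u)$, which is a coprime pair by Lemma \ref{lem-key}.
Then $A+B=L(P^2-u^2)$.
As $P^2-u^2$ is even, $\langle AB(A+B)\rangle_p<P^3/2$, and hence
\begin{equation}\label{eq-first}
W\le\kappa\,p^{10(3t+1)/9}.
\end{equation}
If $t=1$ and $r\ge4$, then $p^4\le W^{4/5}$.
So $W\le\kappa W^{8/9}$, which gives $W\le\kappa^9$.

Now let $t\ge2$, and take $(A,B)=(Lu,1)$.
By \eqref{eq-key}, we have $A+B=P^2z$ and $\langle AB(A+B)\rangle_p\le uz$.
Thus
\[
P^2|z|\le\kappa\,(2p\,uz)\,(2p\,uz)^{1/9}.
\]
In the first factor we use $uz<P|z|$.
In the second we use $2p\,uz<2pL\le p^{r+1}\le W$, which follows from Lemma \ref{lem-key}.
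The result is
\begin{equation}\label{eq-second}
p^{t-1}\le2\kappa\,W^{1/9}.
\end{equation}
Since $3t+1\le7(t-1)$, inequalities \eqref{eq-first} and \eqref{eq-second} give
\[
W\le\kappa\,(2\kappa)^{70/9}\,W^{70/81}.
\]
Therefore $W^{11/81}\le(2\kappa)^{79/9}$, and $W\le(2\kappa)^{711/11}\le(2\kappa)^{65}$.
\end{proof}

\begin{lem}\label{lem-final}
Let $D$ be exceptional, and let $p$ be an odd prime factor of $v$ for which \eqref{eq-hyp} holds.
Then $|G_2|<|G_p|\le(2\kappa)^{65}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-key}, $|G_2|=4L\le2p^r<|G_p|$.
The second inequality is clear if $v=4000$.
Otherwise Lemma \ref{lem-t1} shows that $t\ge2$ or $r\ge6$, so Lemma \ref{lem-bound} applies.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th-fixed}$]
By Proposition \ref{prop-Ridout}, inequality \eqref{eq-hyp} holds with $\kappa=K_p$.
So Lemma \ref{lem-final} bounds $|G_2|$ in terms of $p$.
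Every odd prime factor $q$ of $v$ gives a solution of \eqref{eq-E} with the same value $L=|G_2|/4$.
Hence $|G_q|<L^3$ by Lemma \ref{lem-key}.
It follows that $v$ is bounded in terms of $p$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th-abc}$]
We have $\rad(N)\le2p\,\langle N\rangle_p$ for every nonzero integer $N$.
So \eqref{eq-abc} implies \eqref{eq-hyp} with $\kappa=K$ for all odd primes $p$.
Since $v$ has an odd prime factor, Lemma \ref{lem-final} bounds the order of every Sylow subgroup of $G$ by $(2K)^{65}$.
This leaves finitely many values of $v$.
\end{proof}

\section{An open problem}\label{sec-open}

Equation \eqref{eq-Goo} cannot be avoided in a complete proof of Conjecture \ref{conj-Mc}.
Suppose that it holds with $Q=2^a$ and $p$ an odd prime.
Then $\mathbb F_p^{\,r+1}$ has exactly $2^a-1$ hyperplanes through the origin.
Label them as $H_g$, with $g$ running over the nonzero elements of $\mathbb F_2^{\,a}$.
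By McFarland's construction \cite{Mc1}, the set of pairs $(g,x)$ with $g\ne0$ and $x\in H_g$ is a difference set with $n=p^{2r}$.
It is fixed by negation and is not Hadamard.
Thus Conjecture \ref{conj-Mc} contains the following case of Goormaghtigh's conjecture, which the method above does not resolve.

\begin{prob}
Show that $31$ is the only number $2^a-1$ of the form $1+p+\dots+p^r$ with $p$ an odd prime and $r\ge2$.
\end{prob}

\end{document}
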